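\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{criterion}{Criterion (C)}

\newcommand{\V}{\mathbf{V}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\LI}{\mathbf{LI}}
\newcommand{\Ess}{\mathbf{E}}
\newcommand{\Lang}[1]{\mathcal{L}(#1)}
\newcommand{\StAll}[1]{\langle #1\rangle_{\mathit{all}}}
\newcommand{\StNe}[1]{\langle #1\rangle_{\mathit{ne}}}
\newcommand{\Ids}[1]{[\![#1]\!]_{\mathit{ne}}}
\newcommand{\eps}{\varepsilon}

\title{A Note on Joins with $\LI$ and the Cancellation of One Letter}
\author{Claude}
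\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the characterisations, due to Costa and
reproved by Grosshans, of the join of the variety $\LI$ of finite locally
trivial semigroups with $\vR$, $\vL$, $\vJ$ and any variety of finite groups.
The earlier proofs use the structure of relatively free profinite monoids, or
Simon's theorem and the descriptions of the languages of $\vR$ and $\vL$. We
replace these results with a single construction on finite monoids, which
records what follows the first occurrence of a letter.

We also reprove Grosshans's criterion for $\V\vee\LI$ to correspond to the
essentially-$\V$ stamps, and answer one of his questions by showing that his two
quotient-expressibility conditions are equivalent.
\end{abstract}

\section{Introduction}

Algebraic automata theory describes classes of regular languages through the
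finite monoids that recognise them. Its model results are Sch\"utzenberger's
theorem on star-free languages~\cite{Sch} and Simon's theorem on piecewise
testable languages~\cite{Sim}. The classes of monoids that arise are the
varieties of Eilenberg~\cite{Eil}, and by Reiterman's theorem~\cite{Rei} each of
them is defined by profinite identities. Knowing such identities explicitly
often gives an algorithm for the membership problem.

Identities are especially hard to find for the \emph{join} of two varieties, the
smallest variety that contains both. The join does not even preserve
decidability of membership~\cite{ABR}, and many of its known instances were
computed by profinite methods (see~\cite{Alm}). This note concerns the joins
$\V\vee\LI$, where $\V$ is a variety of finite monoids and $\LI$ is the variety
of finite locally trivial semigroups, which inspect a prefix and a suffix of
bounded length.

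Grosshans~\cite{Gro} compares $\V\vee\LI$ with the class $\Ess\V$ of
\emph{essentially-$\V$} stamps, introduced in~\cite{GMS}. His main theorem,
Theorem~\ref{thm:main} below, states that the two correspond when $\V$ is $\vR$,
$\vL$, $\vJ$ or a variety of groups, and gives the resulting identities. The
difference between the two classes is easy to describe. Given a word $xuy$ with
$x$ and $y$ of a fixed length, both may look at $x$ and $y$. In addition,
$\Ess\V$ may evaluate $u$ in a monoid of $\V$, whereas $\V\vee\LI$ has to
evaluate all of $xuy$. The task is therefore to cancel $x$ and $y$, and we make
two observations about it.
\begin{enumerate}
\item\label{pt:one}
  It is enough to cancel one letter $a$ at a time. To cancel $a$ on the left, we
  record, next to the value of a word, the value of the suffix that follows its
  first $a$. This preserves $\mathcal{R}$-triviality, and it \emph{also}
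  preserves $\mathcal{L}$-triviality. One construction and its mirror image thus
  settle $\vR$, $\vL$ and $\vJ=\vR\cap\vL$ together.
\item\label{pt:two}
  The possibility of cancelling is necessary as well as sufficient. It follows
  that $\Ess\V$ corresponds to $\V\vee\LI$ exactly when every language of $\V$
  can be written, for all words $x$ and $y$, as $x^{-1}Ky^{-1}$ with $K$ a
  language of $\V$. This answers the second question in the conclusion
  of~\cite{Gro}.
\end{enumerate}

The identities, and the strategy of deriving them from a cancellation property,
are due to J.~C.~Costa~\cite{Cos}, who treats many more varieties than we do.
(For the contents of that paper we rely on the account in~\cite{Gro}.) For $\vR$
he uses the analysis of free pro-$\vR$ monoids by Almeida and Weil~\cite{AW}.
Cancellation of letters in the profinite setting is also studied by Almeida and
Kl\'ima~\cite[Section~2.5]{AK}, who point out that for $\vJ$ it can be derived
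from Almeida's structure theorem for free pro-$\vJ$ semigroups. Grosshans avoids
this structure theory by passing to languages. He describes the languages of
$\Ess\V$ and of $\V\vee\LI$, then treats $\vR$ and $\vL$ through normal forms
for their languages, and $\vJ$ through Simon's theorem.

Our proof of the main theorem uses none of these descriptions, no structure
theorem for profinite monoids and no variety correspondence. The step that
needed the deep results becomes Lemma~\ref{lem:letter}, which is checked from
the definitions. We keep from~\cite{Gro} the congruence used in
Section~\ref{sec:ess} and the easy argument for groups. The ingredients of
Lemma~\ref{lem:letter} are classical. Its monoid is a pared-down
Sch\"utzenberger product~\cite{Sch}. Cutting words at the first occurrence of a
letter is a standard device, used for instance by Kufleitner and
Lauser~\cite{KL} in their combinatorial treatment of $\vR\vee\vL$. Halfon and
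Schnoebelen~\cite{HS} also prove a closure property of the languages of $\vJ$ by
treating its two one-sided halves.

\paragraph{Organisation of the article.}
Section~\ref{sec:prelim} fixes the notation and describes the stamps of
$\V\vee\LI$. Section~\ref{sec:ess} gives identities for $\Ess\V$, and
Section~\ref{sec:join} compares the two classes. Section~\ref{sec:app} contains
the construction of point~\ref{pt:one} and the main theorem. The equivalences of
point~\ref{pt:two}, on which the main theorem does not depend, are proved in the
appendix.

\section{Preliminaries}
\label{sec:prelim}

We follow the notation of~\cite{Gro}. The material of this section is standard
(see~\cite{Pin,PS}), but we include the short proofs.

\paragraph{Words and languages.}
Alphabets are finite and non-empty, and $\eps$ is the empty word. For
$L\subseteq\Sigma^*$ and $x,y\in\Sigma^*$, we set
$x^{-1}Ly^{-1}=\{w\mid xwy\in L\}$. A morphism on $\Sigma^*$ \emph{recognises}
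$L$ if membership of a word in $L$ depends only on its image. The
\emph{syntactic morphism} of $L$ is the quotient map that identifies $u$ and $v$
when $xuy\in L\Leftrightarrow xvy\in L$ for all $x,y\in\Sigma^*$.

\paragraph{Monoids, semigroups and varieties.}
A \emph{variety} of monoids, or of semigroups, is a non-empty class of finite
ones that is closed under finite direct products and under \emph{divisors}, that
is, quotients of submonoids, or of subsemigroups. Throughout, $\V$ is a variety
of monoids. A \emph{$\V$-morphism} is a morphism from some $\Sigma^*$ into a
monoid of $\V$. Finitely many $\V$-morphisms on $\Sigma^*$ combine into a single
one, their \emph{product}. We write $\Lang{\V}(\Sigma)$ for the set of languages
over $\Sigma$ recognised by $\V$-morphisms.

In a finite semigroup, $r^\omega$ denotes the idempotent power of $r$.

\begin{lemma}\label{lem:pump}
In a finite semigroup $S$, every product of more than $|S|$ elements can be
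written $peq$ with $p,e,q\in S$ and $e$ idempotent.
\end{lemma}

\begin{proof}
Two non-empty prefixes of the product have the same value $p$. Hence $p=pr$ for
some $r\in S$, and we may replace $p$ with $pr^\omega r^\omega$.
\end{proof}

\paragraph{Stamps.}
A \emph{stamp} is a morphism $\varphi\colon\Sigma^*\to M$ onto a finite monoid.
Its \emph{stability index} is the least $s\geq1$ with
$\varphi(\Sigma^{2s})=\varphi(\Sigma^s)$. By induction,
$\varphi(\Sigma^{js})=\varphi(\Sigma^s)$ for all $j\geq1$. The class
$\StAll{\V}$ consists of the stamps with $M\in\V$. For a variety of semigroups
$\mathbf{W}$, the class $\StNe{\mathbf{W}}$ consists of the stamps with
$\varphi(\Sigma^+)\in\mathbf{W}$, and $\Lang{\mathbf{W}}(\Sigma)$ of the
languages over $\Sigma$ whose syntactic morphism is such a stamp.

\paragraph{Identities.}
An \emph{identity} is a formal equality $u=v$ of profinite words. All we need to
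know about a profinite word is that it takes a value in a finite monoid once its
variables do, and that this evaluation respects products, $\omega$-powers and
morphisms. A stamp $\varphi\colon\Sigma^*\to M$ \emph{ne-satisfies} $u=v$ if $u$
and $v$ take the same value whenever the variables take values in
$\varphi(\Sigma^+)$. The stamps that ne-satisfy every identity of a set $E$ form
the class $\Ids{E}$.

A monoid $M$ is \emph{$\mathcal{R}$-trivial}, \emph{$\mathcal{L}$-trivial} or
\emph{$\mathcal{J}$-trivial} if each $m\in M$ is determined by $mM$, by $Mm$ or
by $MmM$, respectively. The finite such monoids form the varieties $\vR$, $\vL$
and $\vJ$, and
\begin{equation}\label{eq:RLJ}
  \StAll{\vR}=\Ids{(ab)^\omega a=(ab)^\omega},\qquad
  \StAll{\vL}=\Ids{b(ab)^\omega=(ab)^\omega},\qquad
  \vJ=\vR\cap\vL.
\end{equation}
Indeed, $(ab)^\omega a$ and $(ab)^\omega$ always generate the same right ideal.
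Conversely, suppose that $m'=ma$ and $m=m'b$ are distinct. Then $a$ and $b$
differ from $1$, so they lie in $\varphi(\Sigma^+)$, and
$m(ab)^\omega a=m'\neq m=m(ab)^\omega$. The case of $\vL$ is dual. The inclusion
$\vJ\subseteq\vR\cap\vL$ is clear. Finally, if $m'=pmq$ and $m=p'm'q'$ in a
monoid of $\vR\cap\vL$, then $m=(p'p)^\omega m(qq')^\omega$, so that $pm=m=mq$
and $m'=m$.

\paragraph{Locally trivial semigroups and the join.}
A finite semigroup $T$ is in $\LI$ if $ete=e$ for all $t\in T$ and all
idempotents $e\in T$. The \emph{join} $\V\vee\LI$ is the smallest variety of
semigroups containing $\V$ and $\LI$. It consists of the divisors of the
semigroups $N\times T$ with $N\in\V$ and $T\in\LI$, since these divisors form a
variety.

\begin{proposition}\label{prop:join}
A stamp $\varphi\colon\Sigma^*\to M$ is in $\StNe{\V\vee\LI}$ if and only if
there are $k\geq1$ and a $\V$-morphism $\nu\colon\Sigma^*\to N$ such that
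\begin{equation}\label{eq:join}
  \nu(xuy)=\nu(xvy)\ \Rightarrow\ \varphi(xuy)=\varphi(xvy)
  \qquad(x,y\in\Sigma^k,\ u,v\in\Sigma^*).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\varphi(\Sigma^+)$ divides $N\times T$ with $N\in\V$ and
$T\in\LI$. Lifting the image of each letter to $N\times T$ gives morphisms
$\nu\colon\Sigma^*\to N$ and $\lambda\colon\Sigma^+\to T$ such that
$(\nu(w),\lambda(w))$ determines $\varphi(w)$ for $w\in\Sigma^+$. For $t\in T$
and idempotents $e,f\in T$, we have $etf=(efe)tf=e(fetf)=ef$. Let $k=|T|+1$ and
$x,y\in\Sigma^k$. Writing $\lambda(x)=peq$ and $\lambda(y)=p'fq'$ by
Lemma~\ref{lem:pump}, we see that $\lambda(xuy)=pefq'$ does not depend on $u$.
This gives~\eqref{eq:join}.

Conversely, assume~\eqref{eq:join}. Identify two words of length at least $2k$
when they have the same first $k$ letters and the same last $k$ letters, and
leave shorter words alone. This is a congruence of finite index on $\Sigma^+$.
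The quotient $T$ is in $\LI$, because an idempotent has a representative $w$ of
length at least $2k$, and every $wuw$ is identified with $w$.
By~\eqref{eq:join}, the image of a non-empty word in $N\times T$ determines its
image under $\varphi$. So $\varphi(\Sigma^+)$ divides $N\times T$.
\end{proof}

\section{Essentially-\texorpdfstring{$\V$}{V} stamps}
\label{sec:ess}

This section recalls the class $\Ess\V$ and finds identities for it.

\begin{definition}[\cite{GMS}]
A stamp $\varphi\colon\Sigma^*\to M$ of stability index $s$ is
\emph{essentially-$\V$} if there is a $\V$-morphism $\mu$ on $\Sigma^*$ such
that, for $k=s$,
\begin{equation}\label{eq:ess}
  \mu(u)=\mu(v)\ \Rightarrow\ \varphi(xuy)=\varphi(xvy)
  \qquad(x,y\in\Sigma^k,\ u,v\in\Sigma^*).
\end{equation}
These stamps form the class $\Ess\V$.
\end{definition}

One may replace ``for $k=s$'' with ``for some $k\geq1$''. Indeed,
\eqref{eq:ess} extends to all $x,y$ of length at least $k$, in particular to
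those of length $ks$, and $\varphi(\Sigma^{ks})=\varphi(\Sigma^s)$.

For a set of identities $E$, let $U(E)$ be the set of the identities
$x^\omega yuzt^\omega=x^\omega yvzt^\omega$, where $u=v$ is in $E$ and $x,y,z,t$
are four new variables. The next proposition and the congruence in its proof are
from~\cite{Gro}. We place the congruence on the finite monoid, so that no limits
have to be taken.

\begin{proposition}\label{prop:ids}
If $\StAll{\V}=\Ids{E}$, then $\Ess\V=\Ids{U(E)}$.
\end{proposition}

\begin{proof}
Let $\varphi\colon\Sigma^*\to M$ be a stamp of stability index $s$. Let
$S=\varphi(\Sigma^+)$, and let $I$ be the ideal $\varphi(\Sigma^s\Sigma^*)$ of
$M$. Write $m\equiv m'$ if $pmq=pm'q$ for all $p,q\in I$. This is a congruence
on $M$, so it induces a stamp $\bar\varphi\colon\Sigma^*\to M/{\equiv}$. For
$k=s$, condition~\eqref{eq:ess} says that $\mu(u)$ determines $\bar\varphi(u)$.
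A $\V$-morphism with this property exists if and only if $M/{\equiv}$ is in
$\V$. Hence $\varphi\in\Ess\V$ if and only if $\bar\varphi\in\Ids{E}$.

Every idempotent $e$ of $S$ lies in $I$, as $e=e^s$. In the other direction,
every element of $I$ is the image of arbitrarily long words, so by
Lemma~\ref{lem:pump} it lies in $SeS$ for an idempotent $e\in S$. Therefore
\[
  m\equiv m'\iff epmqf=epm'qf
  \text{ for all $p,q\in S$ and all idempotents $e,f\in S$.}
\]
Apply this to the values $m,m'$ of the two sides of an identity of $E$, with the
variables ranging over $S$. As $x^\omega$ and $t^\omega$ range over the
idempotents of $S$, we obtain that $\bar\varphi\in\Ids{E}$ if and only if
$\varphi\in\Ids{U(E)}$.
\end{proof}

\section{Cancellation and the join of \texorpdfstring{$\V$}{V} and
  \texorpdfstring{$\LI$}{LI}}
\label{sec:join}

Conditions~\eqref{eq:join} and~\eqref{eq:ess} differ only in their premises, and
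the following criterion leads from one premise to the other. Given
$x,y\in\Sigma^*$, we say that $\V$ \emph{cancels} $(x,y)$ if for every
$\V$-morphism $\mu$ on $\Sigma^*$ there is a $\V$-morphism $\nu$ on $\Sigma^*$
such that
\begin{equation}\label{eq:cancel}
  \nu(xuy)=\nu(xvy)\ \Rightarrow\ \mu(u)=\mu(v)\qquad(u,v\in\Sigma^*).
\end{equation}

\begin{criterion}
The variety $\V$ cancels every pair of words, over every alphabet.
\end{criterion}

If $\V$ cancels $(x,y)$ and $(x',y')$, then it cancels $(x'x,yy')$: apply the
definition to $\mu$ with $(x,y)$, and then to the resulting $\nu$ with
$(x',y')$. So it suffices to check criterion~(C) for the pairs $(a,\eps)$ and
$(\eps,a)$ in which $a$ is a letter.

\begin{proposition}\label{prop:suff}
We have $\StNe{\V\vee\LI}\subseteq\Ess\V$, with equality if $\V$ satisfies
criterion~\textup{(C)}.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:join} implies~\eqref{eq:ess} with $\mu=\nu$, which gives the
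inclusion. Now assume~(C), and let $\varphi$, $\mu$ and $k$
satisfy~\eqref{eq:ess}. For each of the finitely many pairs
$(x,y)\in\Sigma^k\times\Sigma^k$, choose a $\V$-morphism
satisfying~\eqref{eq:cancel}. Their product satisfies~\eqref{eq:join}.
\end{proof}

This is all that the main theorem requires, but the criterion is in fact exact.

\begin{proposition}\label{prop:equiv}
For a variety of monoids $\V$, the following are equivalent. The last three
statements are meant for every alphabet $\Sigma$, every
$L\in\Lang{\V}(\Sigma)$ and all $x,y\in\Sigma^*$.
\begin{enumerate}
\item[\textup{(i)}] $\V$ satisfies criterion~\textup{(C)}.
\item[\textup{(ii)}] $\StNe{\V\vee\LI}=\Ess\V$.
\item[\textup{(iii)}] $xLy\in\Lang{\V\vee\LI}(\Sigma)$.
\item[\textup{(iv)}] There are $k,l\geq0$ such that, for all $u\in\Sigma^k$ and
  $v\in\Sigma^l$, we have $u^{-1}Lv^{-1}=(xu)^{-1}K(vy)^{-1}$ for some
  $K\in\Lang{\V}(\Sigma)$.
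\item[\textup{(v)}] $L=x^{-1}Ky^{-1}$ for some $K\in\Lang{\V}(\Sigma)$.
\end{enumerate}
\end{proposition}

Statement~(iii) is criterion~(A) of~\cite{Gro}. Grosshans proves that (ii),
(iii) and~(iv) are equivalent and follow from~(v), and asks whether they
imply~(v). The appendix proves the whole proposition as one cycle of
implications.

\section{Applications}
\label{sec:app}

The criterion can fail. For the variety $\vJ_1$ of idempotent commutative
monoids, every $\vJ_1$-morphism $\nu$ satisfies $\nu(a\,\eps)=\nu(a\,a)$, while
some $\vJ_1$-morphism separates $\eps$ from $a$. With
Proposition~\ref{prop:equiv}, this recovers the counterexample of~\cite{Gro}.
The positive results rest on the following lemma.

\begin{lemma}\label{lem:letter}
The varieties $\vR$, $\vL$ and $\vJ$ satisfy criterion~\textup{(C)}.
\end{lemma}

\begin{proof}
Reversing words and multiplications exchanges $\vR$ with $\vL$, fixes $\vJ$, and
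exchanges $(a,\eps)$ with $(\eps,a)$. So it is enough to show that all three
varieties cancel $(a,\eps)$ for each letter $a\in\Sigma$.

Let $\mu\colon\Sigma^*\to M$ be a morphism into a finite monoid. If a word $w$
contains $a$, let $\tau(w)$ be the image under $\mu$ of the suffix that follows
the first $a$ of $w$. Otherwise, let $\tau(w)$ be a new symbol $\bot$. Then
\[
  \tau(uv)=
  \begin{cases}
    \tau(u)\mu(v)&\text{if }\tau(u)\neq\bot,\\
    \tau(v)&\text{if }\tau(u)=\bot.
  \end{cases}
\]
Set $\nu(w)=(\mu(w),\tau(w))$. By this formula, $\nu(u)$ and $\nu(v)$ determine
$\nu(uv)$, so $\nu$ is a morphism onto a finite monoid $N$. Since
$\tau(au)=\mu(u)$, it satisfies~\eqref{eq:cancel} for the pair $(a,\eps)$. As
$\vJ=\vR\cap\vL$, two checks remain.

\medskip\noindent
\emph{If $M$ is $\mathcal{R}$-trivial, then so is $N$.}
Let $u,v,p,q$ be words with $\nu(v)=\nu(up)$ and $\nu(u)=\nu(vq)$. The first
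coordinates give $\mu(u)=\mu(v)$. If $\tau(u)=\tau(v)=\bot$, we are done.
Otherwise, say $\tau(u)\neq\bot$. Then $\tau(v)=\tau(u)\mu(p)\neq\bot$, and in
turn $\tau(u)=\tau(v)\mu(q)$. Hence $\tau(u)=\tau(v)$.

\medskip\noindent
\emph{If $M$ is $\mathcal{L}$-trivial, then so is $N$.}
Let $u,v,p,q$ be words with $\nu(v)=\nu(pu)$ and $\nu(u)=\nu(qv)$. The first
coordinates give $\mu(u)=\mu(v)$; call this element $m$. If $\tau(p)=\bot$ or
$\tau(q)=\bot$, the formula gives $\tau(u)=\tau(v)$. Otherwise,
$\tau(v)=\tau(p)m\in Mm$. Also $m\in M\tau(v)$, because $\tau(v)$ is the image
of a suffix of $v$. Hence $\tau(v)=m$, and symmetrically $\tau(u)=m$.
\end{proof}

\begin{theorem}[\cite{Cos,Gro}]\label{thm:main}
The following equalities hold.
\begin{enumerate}
\item $\StNe{\vR\vee\LI}=\Ess\vR=
  \Ids{x^\omega y(ab)^\omega azt^\omega=x^\omega y(ab)^\omega zt^\omega}$.
\item $\StNe{\vL\vee\LI}=\Ess\vL=
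  \Ids{x^\omega yb(ab)^\omega zt^\omega=x^\omega y(ab)^\omega zt^\omega}$.
\item $\StNe{\vJ\vee\LI}=\Ess\vJ=
  \Ids{x^\omega y(ab)^\omega azt^\omega=x^\omega y(ab)^\omega zt^\omega
       =x^\omega yb(ab)^\omega zt^\omega}$.
\item $\StNe{\vH\vee\LI}=\Ess\vH$ for every variety of groups $\vH$.
\end{enumerate}
\end{theorem}

\begin{proof}
The varieties $\vR$, $\vL$ and $\vJ$ satisfy criterion~(C) by
Lemma~\ref{lem:letter}. A variety of groups satisfies it with $\nu=\mu$. So
Proposition~\ref{prop:suff} gives the first equality of each item. The
identities come from Proposition~\ref{prop:ids} applied to~\eqref{eq:RLJ}.
\end{proof}

\section{Conclusion}

Computing the joins of $\vR$, $\vL$ and $\vJ$ with $\LI$ does not require
knowing which languages these varieties recognise. It only requires cancelling
one letter, and for a monoid $M$ this is done by a monoid with at most
$|M|(|M|+1)$ elements in the same variety.

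By Proposition~\ref{prop:equiv}, cancelling one letter on either side is
possible exactly when $\Ess\V$ corresponds to $\V\vee\LI$. For the other
varieties, such as $\vJ_1$, the identities $U(E)$ define a class strictly larger
than the join, and our method does not provide the missing ones.

\begin{thebibliography}{99}

\bibitem{ABR}
D.~Albert, R.~Baldinger and J.~Rhodes.
Undecidability of the identity problem for finite semigroups.
\emph{J. Symbolic Logic}, 57(1):179--192, 1992.

\bibitem{Alm}
J.~Almeida.
\emph{Finite Semigroups and Universal Algebra}. World Scientific, 1995.

\bibitem{AK}
J.~Almeida and O.~Kl\'ima.
Representations of relatively free profinite semigroups, irreducibility, and
order primitivity. arXiv:1509.01389.

\bibitem{AW}
J.~Almeida and P.~Weil.
Free profinite $\mathcal{R}$-trivial monoids.
\emph{Internat. J. Algebra Comput.}, 7:625--671, 1997.

\bibitem{Cos}
J.~C.~Costa.
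Some pseudovariety joins involving locally trivial semigroups.
\emph{Semigroup Forum}, 64:12--28, 2001.

\bibitem{Eil}
S.~Eilenberg.
\emph{Automata, Languages, and Machines}, volume~B. Academic Press, 1976.

\bibitem{Gro}
N.~Grosshans.
A note on the join of varieties of monoids with $\LI$.
In \emph{MFCS 2021}, LIPIcs 202, pages 51:1--51:16, 2021. arXiv:2103.15659.

\bibitem{GMS}
N.~Grosshans, P.~McKenzie and L.~Segoufin.
Tameness and the power of programs over monoids in $\mathbf{DA}$.
\emph{Log. Methods Comput. Sci.}, 18(3), article~14, 2022. arXiv:2101.07495.

\bibitem{HS}
S.~Halfon and Ph.~Schnoebelen.
On shuffle products, acyclic automata and piecewise-testable languages.
\emph{Inform. Process. Lett.}, 145:68--73, 2019.

\bibitem{KL}
M.~Kufleitner and A.~Lauser.
The join of the varieties of R-trivial and L-trivial monoids via combinatorics
on words.
\emph{Discrete Math. Theor. Comput. Sci.}, 14(1):141--146, 2012.

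\bibitem{Pin}
J.-\'E.~Pin.
\emph{Varieties of Formal Languages}. Plenum, 1986.

\bibitem{PS}
J.-\'E.~Pin and H.~Straubing.
Some results on $\mathcal{C}$-varieties.
\emph{RAIRO Theor. Inform. Appl.}, 39(1):239--262, 2005.

\bibitem{Rei}
J.~Reiterman.
The Birkhoff theorem for finite algebras.
\emph{Algebra Universalis}, 14:1--10, 1982.

\bibitem{Sch}
M.-P.~Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Information and Control}, 8(2):190--194, 1965.

\bibitem{Sim}
I.~Simon.
Piecewise testable events.
In \emph{Automata Theory and Formal Languages}, LNCS 33, pages 214--222.
Springer, 1975.

\end{thebibliography}

\appendix
\section{Missing proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
The implication from (i) to (ii) is Proposition~\ref{prop:suff}.

\medskip\noindent\emph{From (ii) to (iii).}
Let $\mu$ be a $\V$-morphism recognising $L$, and let $k=|xy|+1$. For words
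$p,q$ of length at least $k$, we have $puq\in xLy$ if and only if $p=xp'$,
$q=q'y$ and $p'uq'\in L$ for some $p',q'$. Once $p$ and $q$ are fixed, this
depends only on $\mu(u)$. Adding a context around $puq$ merely lengthens $p$ and
$q$, so the syntactic morphism of the regular language $xLy$
satisfies~\eqref{eq:ess}. It thus belongs to $\Ess\V=\StNe{\V\vee\LI}$.

\medskip\noindent\emph{From (iii) to (iv).}
Apply Proposition~\ref{prop:join} to the syntactic morphism $\varphi$ of $xLy$
to get $k$ and $\nu$, and take $l=k$. Given $u,v\in\Sigma^k$, set
\[
  K=\nu^{-1}\bigl(\{\nu(xuwvy)\mid w\in\Sigma^*,\ uwv\in L\}\bigr)
  \in\Lang{\V}(\Sigma).
\]
If $uwv\in L$, then $xuwvy\in K$. Conversely, if $xuwvy\in K$, then
$\nu(xuwvy)=\nu(xuw'vy)$ for some $w'$ with $uw'v\in L$. As $xu$ and $vy$ have
length at least $k$, condition~\eqref{eq:join} gives
$\varphi(xuwvy)=\varphi(xuw'vy)$. So $xuwvy\in xLy$, that is, $uwv\in L$.

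\medskip\noindent\emph{From (iv) to (v).}
If $L=x^{-1}Ky^{-1}$ and $K=(x')^{-1}K'(y')^{-1}$, then
$L=(x'x)^{-1}K'(yy')^{-1}$. By this remark and left--right symmetry, it suffices
to treat the case where $x$ is a letter $a$ and $y=\eps$.

We use the standard device of padding with a neutral letter. Take
$c\notin\Sigma$, set $\Gamma=\Sigma\cup\{c\}$, and let $L'$ be the set of words
over $\Gamma$ that belong to $L$ once every $c$ is erased. Then
$L'\in\Lang{\V}(\Gamma)$, as one sees by sending $c$ to the identity.
Apply~(iv) to $L'$, $a$ and $\eps$, with $u=c^k$ and $v=c^l$. Since
$u^{-1}L'v^{-1}=L'$, we get $K'\in\Lang{\V}(\Gamma)$ such that
\[
  w\in L'\iff ac^kwc^l\in K'\qquad(w\in\Gamma^*).
\]
Let $\sigma\colon\Sigma^*\to\Gamma^*$ be the morphism that sends each letter $b$
to $bc^k$, and set $K=\{w\in\Sigma^*\mid\sigma(w)c^l\in K'\}$. If a
$\V$-morphism $\nu$ recognises $K'$, then $\nu\circ\sigma$ recognises $K$, so
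$K\in\Lang{\V}(\Sigma)$. For every $w\in\Sigma^*$,
\[
  aw\in K\iff ac^k\sigma(w)c^l\in K'\iff\sigma(w)\in L'\iff w\in L.
\]
Hence $L=a^{-1}K$.

\medskip\noindent\emph{From (v) to (i).}
Let $\mu\colon\Sigma^*\to M$ be a $\V$-morphism and let $x,y\in\Sigma^*$. For
each $m\in M$, write $\mu^{-1}(m)=x^{-1}K_my^{-1}$ with
$K_m\in\Lang{\V}(\Sigma)$. Taking a product, we get a $\V$-morphism $\nu$ that
recognises every $K_m$. Suppose that $\nu(xuy)=\nu(xvy)$, and let $m=\mu(u)$.
Then $xuy\in K_m$, so $xvy\in K_m$, and therefore $\mu(v)=m$.
\end{proof}

\end{document}
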